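\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\caE}{\mathcal E}
\newcommand{\caF}{\mathcal F}
\newcommand{\caG}{\mathcal G}
\newcommand{\caK}{\mathcal K}
\newcommand{\caL}{\mathcal L}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Power laws, zero modes and high-order exponents\\ in the shell model of random advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary state of the Kraichnan--Wirth--Biferale shell model of a passive scalar, in the limit of vanishing diffusivity and for every value $\gamma>1$ of its parameter. We prove that the structure function of each order $p>0$ obeys an asymptotically exact power law and that the fusion rule ansatz holds. By duality with the symmetric inclusion process, the exponent of each even order is that of a unique positive zero mode.

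We then determine the exponents at high order. Up to a factor $\log p$, they grow like $\exp\sqrt{\log\gamma\,\log p}$. Thus they do not saturate, but they grow more slowly than any power of $p$. We deduce that they are strictly concave in $p$.
\end{abstract}

\section{Introduction}

In turbulent transport the moments of small-scale fluctuations follow power laws whose exponents are not proportional to the order of the moment. For a scalar advected by a white-in-time velocity field \cite{kr}, this anomalous scaling was explained in \cite{gk,cfkl} by zero modes of the closed equations for the correlation functions. Instanton computations predict moreover that the exponents tend to a finite limit at high order \cite{ch,bl}. Recently, intermittency was proved in a perturbative regime for an elliptic advection-diffusion problem \cite{ell}.

The standard setting in which the zero-mode picture is tested outside perturbation theory is the shell model of \cite{wb,bbw}, called the Kraichnan--Wirth--Biferale (KWB) model in \cite{tm}. In its real version it reads
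\begin{equation}\label{kwb}
dX_n=\gamma^{n-1}X_{n-1}\circ dW_{n-1}-\gamma^nX_{n+1}\circ dW_n-\tfrac12d_nX_n\,dt,\qquad n\ge1,
\end{equation}
with $X_0\equiv1$. The coefficients $d_n$ are proportional to the diffusivity. If consecutive wave numbers have ratio $\Lambda$ and the velocity has roughness $\xi\in(0,2)$, then $\gamma=\Lambda^{1-\xi/2}$. At vanishing diffusivity one expects $\E|X_n|^p\propto\gamma^{-n\zeta(p)}$. In this normalization dimensional analysis gives $\zeta(p)=p$.

In \cite{bbw} the exponent $\zeta(4)$ was computed from a zero mode, assuming a power law and a fusion rule for the stationary correlations. Higher even orders were treated with a similar ansatz in \cite{am}. The exponents were related to multiplicative processes in \cite{bbst}, and high orders were studied by a numerically assisted instanton calculus in \cite{bddl}. Thalabard and Mailybaev \cite{tm} derived the power laws and the fusion rules from the hypothesis that a hidden scaling symmetry is statistically restored. Perturbative versions of that theory, for related models, are developed in \cite{mt,ma}. On the rigorous side, Barbato, Flandoli and Morandin \cite{bfm1,bfm2} studied the unforced system and proved uniqueness and anomalous dissipation through the equation for second moments. To our knowledge, for $p\neq2$ neither the power laws nor the fusion rules have been proved for this model, and the behaviour of $\zeta(p)$ for large $p$ has not been determined.

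Here we settle these questions for every $\gamma>1$, for both real and complex shell variables. We show that $\gamma^{n\zeta(p)}\E|X_n|^p$ has a finite positive limit for each $p>0$. With the same normalization, all homogeneous observables of degree $p$ in neighbouring shells converge. For even $p$ the zero-mode problem has exactly one positive solution, and its exponent is $\zeta(p)$. At high order we find
\[
c\,e^{\sqrt{\log\gamma\,\log p}}\le\zeta(p)\le C\log p\;e^{\sqrt{\log\gamma\,\log p}} .
\]
This in turn forces $\zeta$ to be strictly concave. We treat positive orders only. In particular we do not prove the convergence of the law of the multipliers $X_{n+1}/X_n$, which is the order zero statement of \cite{tm}.

The starting point is that, on time intervals of geometrically decreasing length, the dynamics becomes a product of independent identically distributed random operators. We analyse it along the lines of the transfer operator theory for random matrices \cite{glp}. The infinite dimension is handled by quasi-compactness, in the spirit of \cite{he}, with weights like those of \cite{tm}. The even orders are then identified through the $SU(1,1)$ duality between the Brownian energy process and the symmetric inclusion process \cite{gkrv,cggr}.

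Section \ref{setting} contains the construction of the dynamics and of the stationary state. The exponents are defined in Section \ref{products}, and the power laws are proved in Section \ref{laws}. Section \ref{high} deals with high orders and with strict concavity. Section \ref{zero} treats zero modes and ends with two examples.

\section{Setting}\label{setting}

\subsection{Propagators}

Let $\K=\R$ and $\alpha=\frac12$, or $\K=\mathbb C$ and $\alpha=1$. Fix $\gamma>1$ and put $\lambda=\gamma^2$. Let $B$ and $W_j$, $j\in\Z$, be independent isotropic $\K$-valued Brownian motions with $\E|W_j(t)|^2=\E|B(t)|^2=|t|$. For coefficients $c_j,d_j\ge0$ consider the It\^o system
\begin{equation}\label{sde}
dx_j=\sqrt{c_{j-1}}\,x_{j-1}\,dW_{j-1}-\sqrt{c_j}\,x_{j+1}\,d\overline W_j-\tfrac12(c_{j-1}+c_j+d_j)x_j\,dt .
\end{equation}
We call $\{j,j+1\}$ the bond $j$. The \emph{free system} has $c_j=\lambda^j$ for all $j\in\Z$. The system \emph{cut at $b$} has $c_b=0$ instead. Unless stated otherwise, $d=0$.

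\begin{definition}
The KWB model is the system \eqref{sde} cut at $0$ and restricted to $j\ge1$, with $dB$ added to the equation for $j=1$.
\end{definition}

For $\K=\R$ this is \eqref{kwb}. For $\K=\mathbb C$ it is the model of \cite{bbw}, after conjugating every second variable and changing units and the phases of the noises.

By It\^o's formula the energies $e_j=|x_j|^2$ of a solution of \eqref{sde} satisfy
\begin{equation}\label{energy}
de_j=\big(c_{j-1}(e_{j-1}-e_j)+c_j(e_{j+1}-e_j)-d_je_j\big)dt+dm_{j-1}-dm_j,
\end{equation}
where the $m_j$ are orthogonal local martingales with $d\langle m_j\rangle=\frac2\alpha c_je_je_{j+1}\,dt$.

We write $\delta_j$ for the basis vectors of $\ell^2(\Z)$, $\|\cdot\|$ for its norm, and $S$ for the shift $(Sx)_j=x_{j+1}$. We put $j^+=\max(j,0)$ and $j^-=\min(j,0)$. A \emph{sign matrix} is a diagonal matrix with entries $\pm1$.

For a finite interval $I$, let $\Phi^I_{s,t}$ be the propagator of the equations \eqref{sde} for $j\in I$, with $x_j=0$ outside $I$. It is a contraction by \eqref{energy}. Let $\pi_t(j,k)$ be the symmetric transition kernel of the random walk that crosses bond $j$ at rate $c_j$ and is killed at rate $d_j$ and at explosion. The following construction is the Wiener chaos solution in the sense of \cite{ljr}.

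\begin{lemma}\label{prop}
As $I\uparrow\Z$, $\Phi^I_{s,t}x$ converges in mean square to $\Phi_{s,t}x$ for each $x\in\ell^2$. The $\Phi_{s,t}$ form a flow of contractions with independent increments which solves \eqref{sde}. Moreover:
\begin{enumerate}
\item $\E|\Phi_{s,t}(j,k)|^2=\pi_{t-s}(j,k)$.
\item For $j,k\in I$, $\Phi^I_{s,t}(j,k)$ is the conditional expectation of $\Phi_{s,t}(j,k)$ given the noises of the bonds inside $I$.
\item $\Sigma\Phi\Sigma$ has the law of $\Phi$ for each sign matrix $\Sigma$.
\item For the free system, $S\Phi_{0,t}S^{-1}$ has the law of $\Phi_{0,\lambda t}$. The same holds with a cut, which moves from $b$ to $b-1$.
\item If $\Phi$ is free and $\Phi'$ is cut at $b\le0$, then $\E|\Phi_{0,1}(j,k)-\Phi'_{0,1}(j,k)|^2\le2\lambda^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating Duhamel's formula writes $\Phi^I_{s,t}(j,k)$ as a sum over nearest-neighbour paths from $k$ to $j$ in $I$. The term of a path is an iterated It\^o integral against the noises of the bonds it crosses. Its kernel is
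\[
\pm\Big(\prod\sqrt{c_b}\Big)\exp\Big(-\frac12\int_s^t(c_{i(u)-1}+c_{i(u)}+d_{i(u)})\,du\Big),
\]
where $i(u)$ is the position at time $u$. Different paths have different sequences of bonds, so their terms are orthogonal. The squared norm of a term is the probability that the walk follows that path and survives. This gives the convergence and items 1 and 2. The flow property, the contraction property and the equation pass to the limit.

Item 3 follows by changing the signs of the noises, and item 4 by Brownian scaling. In item 5, the paths that use bond $b$ contribute at most $\lambda^b$. For the other paths the ratio of the two kernels lies in $[1-\lambda^b/2,1]$.
\end{proof}

\subsection{The one-particle kernel}

\begin{lemma}\label{kernel}
Consider the free system, or a system cut at some $b\le0$. There is $a>0$ such that, for every $K>1$ and uniformly in $b$,
\[
\pi_1(j,k)+\int_0^1\pi_t(j,k)\,dt\le C_K\,e^{-a(|j|+|k|)}K^{-|j^--k^-|}\qquad\text{unless }j=k<0 .
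\]
\end{lemma}

\begin{proof}
Let $j\le k$. For $k\ge1$ the Green function satisfies $\caG(k,k)\le\sum_{i\ge k}\lambda^{-i}$, the resistance from $k$ to $+\infty$. We have $\caG(j,k)\le\caG(k,k)$. By symmetry $\pi_t(k,k)$ decreases in $t$, so $\pi_1(j,k)^2\le\pi_1(k,k)\le\caG(k,k)$. Thus the left side is at most $C\gamma^{-k^+}$. This suffices if $j\ge0$.

Now let $j<0$ and $j<k$, and put $l=k^--j$. Construct the walk from independent Poisson clocks on the bonds. Each clock between $j$ and $k^-$ must ring, so
\begin{equation}\label{slow}
\pi_t(j,k)\le\prod_{i=j}^{k^--1}\lambda^i\le\lambda^{-|j|-l(l-1)/2},\qquad t\le1 .
\end{equation}
Take the geometric mean of the two bounds and use $|k|\le|j|+k^+$.
\end{proof}

\subsection{The stationary state}

Let $\Phi^+$ be the propagator of the system cut at $0$, with damping $d$. Define
\begin{equation}\label{stat}
X^d_n(t)=\int_{-\infty}^t\Phi^+_{s,t}(n,1)\,dB(s),
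\end{equation}
as a Wiener integral conditionally on the $W_j$. We write $X$ for $X^0$, and set $X_n=0$ for $n\le0$.

\begin{proposition}\label{stationary}
$X^d$ is a stationary solution of the KWB model. Every solution with locally bounded mean energy approaches it in mean square as $t\to\infty$. For every $p>0$ we have $\E|X_n^d|^p\le C_pe^{-c_pn}$ with $c_p>0$, uniformly in $d$. Moreover $X^d_n(0)\to X_n(0)$ in $L^p$ as $d\to0$ pointwise.
\end{proposition}

\begin{proof}
For $d=0$ the walk on $\{1,2,\dots\}$ has Green function $\lambda^{-\max(j,k)}/(1-\lambda^{-1})$. Its mean lifetime is therefore bounded uniformly in the starting point, and it survives up to time $t$ with probability at most $Ce^{-ct}$. Damping only decreases these quantities.

Split \eqref{stat} into unit time intervals. The $i$-th piece is conditionally Gaussian, with a variance $V\le1$ such that $\E V\le C\min(e^{-ci},\lambda^{-n})$. This gives the moment bound. As a mean square limit of solutions on finite intervals, $X^d$ solves the equation. As $d\to0$, the kernels in the proof of Lemma \ref{prop} converge and are dominated by those for $d=0$. This gives convergence in $L^2$, and hence in every $L^p$.

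Next consider two solutions with the same initial value and noises. Let $u_j(t)$ be the mean energy of their difference in shell $j$, and $U_j=\int_0^tu_j$. By \eqref{energy},
\[
c_j(U_{j+1}-U_j)=\sum_{i=1}^j\big(u_i(t)+d_iU_i\big)\ge0 .
\]
So $U_j$ is nonnegative, nondecreasing and summable, and hence zero (compare \cite{bfm1}). Any solution $x$ thus satisfies $x(t)-X^d(t)=\Phi^+_{0,t}(x(0)-X^d(0))$, which tends to zero.
\end{proof}

Thus $X=X(0)$ is the stationary state at vanishing diffusivity. From now on $d=0$.

\section{Random operator products and scaling exponents}\label{products}

Let $t_0=0$ and $t_n-t_{n-1}=\lambda^{-(n-1)}$. For the free system define
\[
M_n=S^n\Phi_{t_{n-1},t_n}S^{-(n-1)},\qquad \Pi_{m,n}=M_n\cdots M_{m+1},\qquad\Pi_n=\Pi_{0,n}=S^n\Phi_{0,t_n}.
\]
By Lemma \ref{prop} the $M_n$ are independent copies of $M=S\Phi_{0,1}$.

\subsection{Norms}

Fix $p>0$ and put $q=\max(p,1)$. For a random variable $Z$ let $\nm Z=(\E|Z|^p)^{1/q}$. This quantity is subadditive, and it is multiplicative on independent factors. For $R>1$ let $w_j=R^{j^-}$. For random vectors and matrices put
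\[
\nm Y_w=\sum_jw_j\nm{Y_j},\qquad\tn U_R=\sup_k\sum_j\frac{w_j}{w_k}\nm{U(j,k)} .
\]
For independent factors, $\nm{UY}_w\le\tn U_R\nm Y_w$ and $\tn{UU'}_R\le\tn U_R\tn{U'}_R$.

If $|Z|\le2$, then $\nm Z\le C(\E|Z|^2)^\theta$ for some $\theta=\theta(p)>0$. Lemma \ref{kernel} therefore gives, with a new $a>0$ and for every $K>1$,
\begin{equation}\label{Mbound}
\nm{M(j,k)}\le{\bf 1}_{\{k<0,\;j=k-1\}}+C_K\,e^{-a(|j|+|k|)}K^{-|j^--k^-|}.
\end{equation}
Also $\nm{\Pi_n(j,k)}>0$ for all $j,k$ and $n\ge1$, since the walk is irreducible.

Call a random matrix $U$ \emph{sign symmetric} if for each sign matrix $\Sigma$ there is a sign matrix $\Sigma'$ such that $\Sigma'U\Sigma$ has the law of $U$. The matrices $\Pi_{m,n}$ have this property, and so do their analogues with a cut.

\begin{lemma}\label{sign}
If $U$ is sign symmetric and $Y$ is independent of $U$, then $\nm{(UY)_i}\ge\frac12\nm{U(i,j)}\,\nm{Y_j}$ for all $i,j$.
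\end{lemma}

\begin{proof}
Let $\Sigma$ change the sign of every coordinate except $j$. Then $2U(i,j)Y_j=(UY)_i+(U\Sigma Y)_i$. The moduli of the two terms on the right have the same law.
\end{proof}

\subsection{The exponents}

\begin{proposition}\label{growth}
There is $\rho\in(0,1]$ such that, for all $n\ge1$, all $j,k$ and all $R\ge4/\rho$,
\begin{gather}
\nm{\Pi_n(j,j)}\le2\rho^n,\qquad\nm{\Pi_n(j,k)}\ge c_{jk}\rho^n,\qquad\tn{\Pi_n}_R\le C_R\rho^n,\label{g1}\\
\nm{\Pi_n(j,k)}\le C_R\,\rho^ne^{-aj^+}R^{k^--j^-},\label{g2}
\end{gather}
where $c_{jk}>0$.
\end{proposition}

\begin{proof}
Let $a_n=\nm{\Pi_n(0,0)}\in(0,1]$. By Lemma \ref{sign} the sequence $a_n/2$ is supermultiplicative. Hence $\rho=\lim a_n^{1/n}$ exists and $a_n\le2\rho^n$. The same lemma gives, for $n\ge3$,
\begin{equation}\label{compare}
c_{jk}\,a_{n-2}\le\nm{\Pi_n(j,k)}\le C_{jk}\,a_{n+2}.
\end{equation}
So every diagonal entry has growth rate $\rho$. Supermultiplicativity of that entry gives the first bound in \eqref{g1}.

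Let $P$ be the projection on the coordinates in $[-L,L]$, and $Q=1-P$. By \eqref{Mbound} with $K=R$, both $\tn{QM}_R$ and $\tn{MQ}_R$ are at most $1/R+Ce^{-aL}$. Fix $L$ so that this is at most $\rho/2$. Inserting $P+Q$ repeatedly, from the left or from the right, gives
\begin{align}
\Pi_n&=\sum_{i=0}^{n-1}(QM_n)\cdots(QM_{n-i+1})\,P\,\Pi_{n-i}+(QM_n)\cdots(QM_1),\label{left}\\
\Pi_n&=\sum_{l=0}^{n-1}\Pi_{l,n}\,P\,(M_lQ)\cdots(M_1Q)+(M_nQ)\cdots(M_1Q).\nonumber
\end{align}
By \eqref{compare}, $\tn{P\Pi_mP}_R\le Ca_{m+2}$. Substituting the second expansion in the first, we obtain
\begin{equation}\label{qc}
\tn{\Pi_n}_R\le C\sum_{i=0}^{n-1}(i+1)(\rho/2)^ia_{n-i+2}+(n+1)(\rho/2)^n .
\end{equation}
This proves the third bound in \eqref{g1}.

The sequence $\tn{\Pi_n}_R$ is submultiplicative and dominates $a_n$, so it is at least $\rho^n$. Choose $i_0$ so that, for large $n$, the terms of \eqref{qc} with $i>i_0$ and the last term add up to at most $\rho^n/2$. Since $a_m\le Ca_{m+1}$, we get $a_{n+2}\ge c\rho^n$. With \eqref{compare} this gives the second bound in \eqref{g1}.

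For $j\le0$, \eqref{g2} is contained in \eqref{g1}. For $j>0$, write $\Pi_n=M_n\Pi_{n-1}$ and use $\nm{M(j,i)}\le Ce^{-aj}w_i$.
\end{proof}

\begin{definition}
The scaling exponent $\zeta(p)$ is defined by $\gamma^{-\zeta(p)}=\rho^q$. We abbreviate $\kappa=\gamma^{-\zeta(p)}$.
\end{definition}

Thus $\E|\Pi_n(0,0)|^p$ is comparable to $\gamma^{-n\zeta(p)}$. By H\"older's inequality $\zeta$ is concave. It is nonnegative and nondecreasing because $|\Pi_n(0,0)|\le1$.

\section{Exact power laws}\label{laws}

\subsection{The transfer operator}

Fix $p>0$ and $R\ge4/\rho$. Besides $w$ we use the summable weight $v_j=e^{-aj^+}(2R)^{j^-}\le w_j$. For deterministic $x$ put $|x|_w=\sum_jw_j|x_j|^{\min(p,1)}$. Define $|x|_v$ and $\nm Y_v$ in the same way as for $w$. By Minkowski's inequality, $\E|Y|_w^q\le\nm Y_w^q$, and likewise for $v$.

Let $\caE=\{x:|x|_w<\infty\}$, with the metric $|x-y|_v$. Since $v_j/w_j\to0$ as $|j|\to\infty$, the balls $\{|x|_w\le r\}$ are compact. We have
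\begin{equation}\label{vbound}
\nm{\Pi_nx}_v\le C\rho^n|x|_v .
\end{equation}
Indeed, it suffices to take $x=\delta_k$. For $k\le0$ use \eqref{g1} with $2R$. For $k>0$ write $\Pi_n=\Pi_{1,n}M_1$ and use also $\sum_i\nm{M(i,k)}\le Ce^{-ak}$.

Let $\caF$ be the space of functions $G:\caE\to\R$ such that $G(cx)=|c|^pG(x)$ for all $c\in\K$ and
\[
|G(x)-G(y)|\le L\,|x-y|_v\,(|x|_v+|y|_v)^{q-1}
\]
for some $L$. The norm of $G$ is the least such $L$. Define
\[
TG(x)=\kappa^{-1}\E\,G(Mx).
\]
By \eqref{vbound} and H\"older's inequality, the powers of $T$ are uniformly bounded on $\caF$. By the Arzel\`a--Ascoli theorem, a bounded sequence in $\caF$ has a subsequence that converges uniformly on each ball. By dominated convergence, $T$ commutes with such limits.

Let $h$ be a limit point of the Ces\`aro means of $T^nG$ for $G(x)=|x_0|^p$. Then $Th=h$. Lemma \ref{sign} and \eqref{g1} give $|x_j|^p\le C_jh(x)$ for every $j$. Hence $h(x)>0$ for $x\ne0$, and
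\[
\E|(\Pi_mx)_j|^p\le C_j\E\,h(\Pi_mx)=C_j\kappa^mh(x).
\]
Applying \eqref{left} to $x$, we obtain
\begin{equation}\label{tight}
\rho^{-n}\nm{\Pi_nx}_w\le C_0\,h(x)^{1/q}+2^{-n}|x|_w .
\end{equation}

The next lemma says that the direction $\delta_0$ can be reached from any point.

\begin{lemma}\label{access}
Let $H\in\caF$ be nonnegative. If $TH(y)=0$ for some $y\ne0$ in $\caE$, then $H(\delta_0)=0$.
\end{lemma}

\begin{proof}
We have $H(My)=0$ almost surely. Fix a bond $b$ and $z\in\K$. Let $\Gamma x=zx_b\delta_{b+1}-\bar zx_{b+1}\delta_b$, so that $e^\Gamma$ is a rotation in the bond $b$. Add to $W_b$ the drift $z/\tau$ on $[1-\tau,1]$, and call the resulting propagator $\Phi^\tau$. By the Cameron--Martin theorem, $H(S\Phi^\tau_{0,1}y)=0$ almost surely. Duhamel's formula, applied on finite intervals and passed to the limit, gives
\[
(\Phi^\tau_{0,1}-\Phi_{0,1})y=\sum_{n\ge1}\tau^{-n}\int_{1-\tau<s_1<\dots<s_n<1}\Phi_{s_n,1}\Gamma\,\Phi_{s_{n-1},s_n}\Gamma\cdots\Gamma\,\Phi_{0,s_1}y\,ds .
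\]
The vector $y$ is summable at $+\infty$ and grows at most exponentially at $-\infty$. So by \eqref{slow}, the series defining $\Gamma\Phi_{0,s}y$ converges in $L^2$, uniformly in $s\le1$. The $n$-th term above thus has mean square norm at most $C|z|^n/n!$.

Since $\Phi_{s,t}$ is a contraction and $\E\Phi_{s,t}(j,j)\to1$ as $t-s\to0$, both $\Phi_{s,t}\delta_j$ and $\Phi_{s,t}^*\delta_j$ tend to $\delta_j$ in mean square. Hence the $n$-th term tends to $\Gamma^n\Phi_{0,1}y/n!$ as $\tau\to0$. Convergence in $\ell^2$ implies convergence for $|\cdot|_v$, so $H(Se^\Gamma\Phi_{0,1}y)=0$ almost surely.

Thus $H\circ U$ satisfies the hypothesis of the lemma for every bond rotation $U$, and by iteration for every finite product $U$ of them. By continuity, almost surely $H(UMy)=0$ for all such $U$ at once. Since $\E h(My)>0$, this holds for some realization $x=My\neq0$. Choose $U$ so that it moves to the shell $0$ all the energy of $x$ in $[-m,m]$. As $m\to\infty$, a scalar multiple of $Ux$ tends to $\delta_0$.
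\end{proof}

We now combine equicontinuity with this accessibility property, in the spirit of \cite{ls}.

\begin{proposition}\label{pf}
There is a positive linear functional $\nu_p$ on $\caF$, with $\nu_p(|x_0|^p)=1$, such that for all $G\in\caF$
\[
\lim_{n\to\infty}\ \sup_{x\ne0}\frac{|T^nG(x)-\nu_p(G)h(x)|}{|x|_w^q}=0 .
\]
\end{proposition}

\begin{proof}
We first show that if $(G_n)_{n\in\Z}$ is bounded in $\caF$ and $TG_n=G_{n+1}$, then $G_n=ch$ for some constant $c$. By \eqref{tight}, $|G_n|\le Ch$. Let $s$ be the supremum of $G_n(x)/h(x)$ over all $n$ and $x\neq0$, and put $H_n=sh-G_n\ge0$. The set
\[
\caK=\{y:h(y)=1,\ |y|_w^q\le C_1\},\qquad C_1=2(2C_0)^q,
\]
is compact. Fix $n$ and $x\ne0$. For large $m$, \eqref{tight} gives
\[
\kappa^{-m}\E\big[h(\Pi_mx);\ |\Pi_mx|_w^q>C_1h(\Pi_mx)\big]\le\tfrac12h(x).
\]
By homogeneity, $H_n(x)=T^mH_{n-m}(x)\ge\frac12h(x)\min_\caK H_{n-m}$. The infimum of $H_n(x)/h(x)$ is zero, so $\min_\caK H_n\to0$ as $n\to-\infty$.

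Therefore every limit point $H$ of $H_n$, as $n\to-\infty$, satisfies $TH(y)=0$ for some $y\in\caK$. By Lemma \ref{access}, $H(\delta_0)=0$. So $G_n(\delta_0)/h(\delta_0)\to s$ as $n\to-\infty$. Applied to $-G_n$, this shows that the same ratio also tends to the infimum of $G_n(x)/h(x)$. Hence $G_n=sh$.

Now let $G\in\caF$. By a diagonal argument there are $n_i\to\infty$ such that $T^{n_i+n}G$ converges for every $n\in\Z$. By the first part, $T^{n_i}G\to ch$ uniformly on $\{|x|_w\le1\}$. Since $\E|\Pi_mx|_w^q\le C\kappa^m|x|_w^q$ for all $m$, the whole sequence converges in the stated sense. Put $\nu_p(G)=c$. The normalization follows from the definition of $h$.
\end{proof}

\subsection{Structure functions and fusion rules}

\begin{theorem}\label{main}
For every $p>0$ there is $A_p\in(0,\infty)$ such that
\[
\lim_{n\to\infty}\gamma^{n\zeta(p)}\,\E\,G(S^nX)=A_p\,\nu_p(G)\qquad\text{for all }G\in\caF .
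\]
In particular $\E|X_n|^p\sim A_p\gamma^{-n\zeta(p)}$. Moreover, if $F:\K^{l+1}\to\R$ is continuous and positively homogeneous of degree $p$, then the ratio $\E F(X_n,\dots,X_{n+l})/\E|X_n|^p$ converges as $n\to\infty$.
\end{theorem}

\begin{proof}
By stationarity, $Y_n=S^nX(t_n)$ has the law of $S^nX$. It satisfies $Y_n=M_n^+Y_{n-1}+Z_n$, where
\[
M_n^+=S^n\Phi^+_{t_{n-1},t_n}S^{-(n-1)},\qquad Z_n=S^n\int_{t_{n-1}}^{t_n}\Phi^+_{s,t_n}\delta_1\,dB(s).
\]
After rescaling, $M_n^+$ is $M$ cut at $1-n$, so it obeys \eqref{Mbound}. Taking the geometric mean of this bound and the one from item 5 of Lemma \ref{prop}, we find $\tn{M_n^+-M_n}_R\le Ce^{-cn}$.

The coordinate $j$ of $Z_n$ is conditionally Gaussian. Its variance is at most $1$, and has mean at most $\int_0^1\pi_t(j+1,2-n)\,dt$ for the system cut at $1-n$. Lemma \ref{kernel} gives $\nm{Z_n}_w\le CR^{-n}$. Also $\nm{Y_0}_w<\infty$ by Proposition \ref{stationary}.

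For $m\le n$ we have
\begin{equation}\label{duh}
Y_n=\Pi_{m,n}Y_m+\sum_{i=m+1}^n\Pi_{i,n}\big((M_i^+-M_i)Y_{i-1}+Z_i\big).
\end{equation}
With $m=0$, this shows that $y_n=\rho^{-n}\nm{Y_n}_w$ satisfies $y_n\le C+C\sum_{i\le n}e^{-ci}y_{i-1}$. So $y_n$ is bounded. Then \eqref{duh} gives $\nm{Y_n-\Pi_{m,n}Y_m}_w\le\varepsilon_m\rho^n$, where $\varepsilon_m\to0$. Hence, uniformly in $n\ge m$,
\[
\kappa^{-n}\E\,G(Y_n)=\kappa^{-m}\E\,(T^{n-m}G)(Y_m)+O(\varepsilon_m).
\]
Let $n\to\infty$ and then $m\to\infty$. The case $G=h$ shows that $A_p=\lim\kappa^{-m}\E h(Y_m)$ exists. Proposition \ref{pf} then gives the limit $A_p\nu_p(G)$ for general $G$.

To see that $A_p>0$, let $\Pi^+_{m,n}=M_n^+\cdots M_{m+1}^+$. The same computation, without forcing and started from $\delta_0$ at step $m$, gives $\nm{(\Pi^+_{m,n}-\Pi_{m,n})(0,0)}\le\varepsilon_m\rho^{n-m}$. By \eqref{g1}, for a fixed large $m$ we get $\nm{\Pi^+_{m,n}(0,0)}\ge c\rho^n$. Changing the sign of $dB$ after time $t_m$, and then using Lemma \ref{sign}, we obtain
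\[
\nm{X_n}\ge\tfrac12\nm{(\Pi^+_{m,n}Y_m)_0}\ge\tfrac14\nm{\Pi^+_{m,n}(0,0)}\,\nm{X_m}\ge c\rho^n .
\]

Finally, the law of $X$ is invariant under multiplication by unit scalars, so we may average $F$ over them. Uniform approximation on the unit sphere by Lipschitz functions then reduces the last statement to the case $F\in\caF$.
\end{proof}

\begin{remark}
The limits of the ratios in Theorem \ref{main} depend only on $\nu_p$, which is defined by the free system. The forcing enters only through $A_p$. The choice $F=|x_0|^2|x_l|^2$ gives, in the limit $n\to\infty$, the fusion rule ansatz of \cite{bbw,tm}.
\end{remark}

\section{Exponents of high order}\label{high}

\begin{theorem}\label{large}
There are $c,C>0$, depending only on $\gamma$, such that for all $p\ge2$
\[
c\,e^{\sqrt{\log\gamma\,\log p}}\le\zeta(p)\le C\log p\;e^{\sqrt{\log\gamma\,\log p}} .
\]
\end{theorem}

The proof occupies the next two subsections, in which constants depend only on $\gamma$. Since $\E|X_n|^2=\lambda^{-n}/(1-\lambda^{-1})$, we have $\zeta(2)=2$. By monotonicity we may assume that $p$ is large. In both subsections we choose a large integer $J$ and relabel the shells so that
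\[
c_j=\lambda^{j-J}.
\]
The entry $\Pi_n(0,0)$ then stands for the former entry $\Pi_n(-J,-J)$, to which \eqref{g1} applies. We write $A=\lambda^J$.

\subsection{The lower bound}

We construct a Lyapunov function which detects that energy is either left behind in the slow shells or drawn into the fast ones. Put $\mu=A/64$ and $r=(p+1)/2$. Define $g_1=1$ and
\[
c_j(g_{j+1}-g_j)=\mu\sum_{i=1}^jg_i,\qquad j\ge1 .
\]
The numbers $y_j=g_{j+1}/g_j-1$ satisfy
\[
y_1=\frac{\mu}{c_1},\qquad y_j=\frac\mu{c_j}+\frac{y_{j-1}}{\lambda(1+y_{j-1})}.
\]
For large $J$ we have $y_2\le y_1$, so by induction $y_j$ is nonincreasing. It follows that $\sum_{i=1}^jg_i\le g_j(1+y_j)/y_j$, which gives
\begin{equation}\label{gg}
c_j(g_{j+1}-g_j)^2\le\mu\,g_jg_{j+1},\qquad j\ge1.
\end{equation}
For $j\le2J$ we have $1+y_j\le3\lambda^{2J-j}$. For $j>2J$ we have $y_j\le\lambda^{2J-j}+y_{j-1}/\lambda$, so $\sum_{j>2J}y_j\le C$. Hence $\log\sup_jg_j\le2J^2\log\lambda+CJ$. Take the largest $J$ for which the right side is at most $\log r$. Then
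\[
\sup_jg_j\le r,\qquad\log A=\sqrt{\log\gamma\,\log p}+O(1).
\]

Let $\varepsilon=\mu/r$, which is less than $1$ for large $p$. For $t\in[0,1]$ put $a_j=g_j=e^{\varepsilon(j-t)}$ if $j\le0$, and $a_j=1$ if $j\ge1$. Define
\[
N=\sum_ja_je_j,\qquad Z=\sum_jg_je_j=Z_-+Z_+,\qquad F(t,x)=N^rZ^{-1/2},
\]
where $Z_-$ and $Z_+$ are the sums over $j\le0$ and $j\ge1$. Since $N\le Z\le rN$,
\begin{equation}\label{FN}
r^{-1/2}N^{p/2}\le F\le N^{p/2}.
\end{equation}

We apply It\^o's formula along $\Phi^I_{0,t}x$, with $I=[-m,m]$ and $x\neq0$ supported in $I$. This vector never vanishes. By \eqref{energy}, the drifts of $N$ and $Z$ are $\Delta-E_N$ and $\Delta+\mu Z_+-E_Z$, where
\[
\Delta=-\varepsilon Z_-+\sum_{j\le0}c_j(a_{j+1}-a_j)(e_j-e_{j+1}).
\]
The boundary term is $E_N=c_ma_{m+1}e_m+c_{-m-1}a_{-m-1}e_{-m}$, and $E_Z\le rE_N$ is the same expression with $g$ in place of $a$. For $j\le0$ we have $c_j\le1/A$ and $0\le a_{j+1}-a_j\le2\varepsilon a_j$. Hence $\Delta\le-\varepsilon Z_-/2$. After division by $F$, the first-order terms of It\^o's formula are
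\[
\Delta\Big(\frac rN-\frac1{2Z}\Big)-\frac{\mu Z_+}{2Z}-\Big(\frac{rE_N}N-\frac{E_Z}{2Z}\Big)\le-\frac\mu4\frac{Z_-}N-\frac\mu2\frac{Z_+}Z .
\]
For the second-order terms we use $2/\alpha\le4$. The bonds $j\le0$ contribute at most
\[
\frac{2r^2}{N^2}\sum_{j\le0}c_j(a_{j+1}-a_j)^2e_je_{j+1}\le\frac{8\mu^2}A\frac{Z_-}N=\frac\mu8\frac{Z_-}N .
\]
The bonds $j\ge1$ act only on $Z$. By \eqref{gg} they contribute at most
\[
\frac{3\mu}{2Z^2}\sum_{j\ge1}g_je_j\,g_{j+1}e_{j+1}\le\frac{3\mu}8\frac{Z_+}Z .
\]
Here we used $\sum u_ju_{j+1}\le\frac14(\sum u_j)^2$ for $u_j\ge0$. Altogether the drift of $F$ is at most $-\mu F/8$.

Letting $m\to\infty$ gives $\E F(1,\Phi_{0,1}x)\le e^{-\mu/8}F(0,x)$ for $x\in\ell^2$. By the choice of the weights, $N(0,Sx)=N(1,x)$. So \eqref{FN} gives $F(0,Sx)\le\sqrt r\,F(1,x)$. Iterating,
\[
\E|\Pi_n(0,0)|^p\le\sqrt r\,\big(\sqrt r\,e^{-\mu/8}\big)^n .
\]
Thus $\zeta(p)\log\gamma\ge\mu/8-\frac12\log r$, which proves the lower bound.

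\subsection{The upper bound}

We now estimate the probability that a pulse of energy travels through $n\approx p$ shells with little loss.

\smallskip
\noindent\emph{The profile.} Fix an integer $b_0$ with $\lambda^{b_0-1}\ge30$. Put $b_*=2J-b_0$ and $I=[-J,b_*+1]$. Let $\varphi(u)=2J|u|-\frac12(u^+)^2$. For $t\in[0,1]$ and $j\in I$ define
\[
\bar e_j(t)=\frac{\lambda^{-\varphi(j-t)}}{\max(\lambda^{-\varphi(-t)},\lambda^{-\varphi(1-t)})} .
\]
Then $\max(\bar e_0,\bar e_1)=1$, and
\[
\frac{\bar e_{b+1}}{\bar e_b}=A^2\ \ (b\le-1),\qquad A^{-2}\le\frac{\bar e_1}{\bar e_0}\le A^2,\qquad\frac{\bar e_b}{\bar e_{b+1}}=\lambda^{2J-b+t-\frac12}\ge30\ \ (b\ge1).
\]
At the two ends of $I$, and at $j=-J+1$ when $t=1$, we have $\bar e_j\le C\varepsilon$, where now $\varepsilon=\lambda^{-2J^2+J}$. Put
\[
\omega_b=c_b\,\frac{\max(\bar e_b,\bar e_{b+1})}{\min(\bar e_b,\bar e_{b+1})}.
\]
Then $\omega_b\asymp A$ for $b\ge1$, $1/A\le\omega_0\le A$, and $1\le\omega_b\le A$ for $b\le-1$. Here $\asymp$ means equality up to constant factors.

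\smallskip
\noindent\emph{The tube.} For a vector supported in $I$ let $N$ be its energy. Let $N_b^+$ and $N_b^-$ be the energies in the shells $j>b$ and $j\le b$. For $-J\le b\le b_*$ put
\[
z_b=\log\frac{N_b^+}{N_b^-},\qquad\bar z_b(t)=\log\frac{\max_{j>b}\bar e_j}{\max_{j\le b}\bar e_j}.
\]
The functions $\bar z_b$ are $CJ$-Lipschitz, and $\bar z_b(1)=\bar z_{b-1}(0)$ for $b>-J$. The \emph{tube} is the set where $|z_b-\bar z_b(t)|<1$ for all $b$.

In the tube, $N_b^+/N$ lies between $\bar e_{b+1}/(2e)$ and $e\,\bar e_{b+1}$ for $b\ge0$. Similarly $N_b^-/N$ lies between $\bar e_b/(2e)$ and $e\,\bar e_b$ for $b\le0$. Since $4e^2<30$, taking differences gives $e_j\asymp N\bar e_j$ for all $j\in I$. Hence $\min(N_b^+,N_b^-)\asymp\min(e_b,e_{b+1})$.

Along $\Phi^I_{0,t}x$, equation \eqref{energy} gives
\begin{align*}
dN_b^+&=c_b(e_b-e_{b+1})\,dt+dm_b-c_{b_*+1}e_{b_*+1}\,dt,\\
dN_b^-&=-c_b(e_b-e_{b+1})\,dt-dm_b-c_{-J-1}e_{-J}\,dt .
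\end{align*}
So the martingale parts of the $z_b$ are orthogonal. In the tube, $z_b$ has quadratic variation rate $\sigma_b^2\asymp\omega_b$ and drift $O(\omega_b)$. The two boundary terms obey this bound for the following reasons. First, $c_{-J-1}e_{-J}/N_b^-\le1/A$. Second, $c_{b_*+1}e_{b_*+1}/N_b^+$ is at most $A$ for all $b$, and at most $CA\,\bar e_2/\bar e_1\le C/A$ for $b\le0$. Thus $z_b-\bar z_b$ has drift $\beta_b=O(\omega_b+J)$.

Let $\chi(u)=s^3$, where $s=(1-u^2)^+$. For all $\sigma>0$ and $\beta\in\R$,
\[
\tfrac12\sigma^2\chi''+\beta\chi'=12\sigma^2u^2s-3\sigma^2s^2-6\beta us^2\ge-\Big(4\sigma^2+\frac{3\beta^2}{2\sigma^2}\Big)\chi .
\]
Consequently the function $F=\prod_b\chi(z_b-\bar z_b(t))$ has drift at least $-KF$ in the tube, where
\[
K=C\sum_b\sup_t\big(\omega_b+J^2/\omega_b\big)\le CJ^2A .
\]

\smallskip
\noindent\emph{Iteration.} Let $y^{(0)}$ be the unit vector with positive coordinates on $I$ and with $z_b=\bar z_b(0)$ for all $b$. Given $y^{(i-1)}$, run an independent copy $\Phi^{I,i}$ of the flow $\Phi^I$ for unit time, and stop the construction if the tube is left. Otherwise apply $S$, which gives a vector supported in $[-J-1,b_*]$, and modify its two ends as follows. Move the energy of the shell $-J-1$ to the shell $-J$. Divide the energy of the shell $b_*$ between $b_*$ and $b_*+1$ so that $z_{b_*}=\bar z_{b_*}(0)$; the bounds on $N_b^+$ show that this is possible. Call the result $y^{(i)}$.

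The modification preserves $N$ and the other $z_b$, so it does not decrease $F$. Hence $e^{Kt}F$, with $t$ the total elapsed time and $F=0$ after stopping, is a submartingale started at $1$. Since $F\le1$, the event $\mathcal T_n$ that $n$ steps are completed has probability at least $e^{-Kn}$.

Let $P$ be the projection on the coordinates in $[-J+1,b_*-1]$. Define $x^{(0)}=\delta_0$ and $x^{(i)}=PS\Phi^{I,i}_{0,1}x^{(i-1)}$. We claim that
\begin{equation}\label{jensen}
\E|x^{(n)}_0|^p\le\E|\Pi_n(0,0)|^p .
\end{equation}
By item 2 of Lemma \ref{prop}, $x^{(n)}_0$ has the law of a conditional expectation of $(PM_n\cdots PM_1)(0,0)$. Since $P=(1+\Sigma)/2$ for a sign matrix $\Sigma$, this entry is an average of random variables whose moduli have the law of $|\Pi_n(0,0)|$. Jensen's inequality gives \eqref{jensen}.

On $\mathcal T_n$ we have the orthogonal decomposition
\[
y^{(i)}-x^{(i)}=PS\Phi^{I,i}_{0,1}\big(y^{(i-1)}-x^{(i-1)}\big)+(1-P)y^{(i)} .
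\]
The last vector has energy at most $C\varepsilon$, so $\|y^{(n)}-x^{(n)}\|^2\le CA^{-2}+Cn\varepsilon$. In each step $y$ loses at most $CA\varepsilon$ of its energy through the boundary. Hence $|y_0^{(n)}|^2\ge1-CA^{-2}-CnA\varepsilon$.

Take $n=\lceil p\rceil$, and take the least $J\ge1$ for which $nA\varepsilon=n\lambda^{-2J^2+2J}$ is below a small constant. Then $\log A=\sqrt{\log\gamma\,\log p}+O(1)$, and $|x_0^{(n)}|\ge\frac12$ on $\mathcal T_n$. By \eqref{jensen} and the first bound in \eqref{g1},
\[
2^{-p}e^{-Kn}\le\E|\Pi_n(0,0)|^p\le2^p\gamma^{-n\zeta(p)} .
\]
Thus $\zeta(p)\log\gamma\le CJ^2A+\log4$. This completes the proof of Theorem \ref{large}. \qed

\subsection{Strict concavity}

We return to the original labelling of the shells. The behaviour at high order has a consequence at every order.

\begin{theorem}\label{concave}
The function $\zeta$ is strictly increasing and strictly concave on $(0,\infty)$. In particular $\zeta(p)>p$ for $0<p<2$, and $\zeta(p)<p$ for $p>2$.
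\end{theorem}

\begin{proof}
A concave function that tends to infinity is strictly increasing. Suppose that $\zeta$ is affine on $[p_1,p_2]$, and let $p$ be the midpoint. Fix $r>0$. We will show that
\begin{equation}\label{slope}
\zeta(p+r)-\zeta(p_1+r)\ge\zeta(p)-\zeta(p_1).
\end{equation}
Since $r$ is arbitrary, $\zeta$ would then grow linearly, contrary to Theorem \ref{large}.

Write $\Pi_{Nl}=U_N\cdots U_1$, where the $U_i$ are independent blocks of length $l$. Put $V_i=|U_i(0,0)|^r\le1$. Let $\mathbb Q_s$ be the probability measure with density proportional to $|\Pi_{Nl}(0,0)|^s$, and let $f_s=\gamma^{-l(\zeta(s+r)-\zeta(s))}$. The constants below do not depend on $N$ or $l$. Since $\zeta$ is affine on $[p_1,p_2]$, the Cauchy--Schwarz inequality and \eqref{g1} give
\begin{equation}\label{cs}
\mathbb Q_p(E)^2\le C\,\mathbb Q_{p_1}(E)\qquad\text{for every event }E .
\end{equation}

Let $s\in\{p_1,p\}$, and take the norms of Section \ref{products} with exponent $s$. H\"older's inequality, together with \eqref{g2} for the exponent $s+r$, gives
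\[
\nm{V_i^{1/s}U_i(j,k)}\le C_K\,\gamma^{-l\zeta(s+r)/\max(s,1)}\,e^{-cj^+}K^{k^--j^-}
\]
for all sufficiently large $K$. Fix a large $R$. Use $K=R/2$ when $j^-\le k^-$, and $K=2R$ otherwise. Summing over $j$ gives $\tn{V_i^{1/s}U_i}_R\le C\gamma^{-l\zeta(s+r)/\max(s,1)}$. By submultiplicativity,
\[
\mathbb Q_s[V_i]\le Cf_s,\qquad\mathbb Q_p[V_iV_j]\le Cf_p^2\quad(i\ne j).
\]
The matrix $V_i^{1/p}U_i$ is sign symmetric. So Lemma \ref{sign} and \eqref{g1} give $\mathbb Q_p[V_i]\ge2c_0f_p$ for some $c_0>0$.

Let $\bar V$ be the average of the $V_i$, and $E=\{\bar V\ge c_0f_p\}$. For $N\ge f_p^{-2}$ we have $\mathbb Q_p[\bar V^2]\le Cf_p^2$. The Paley--Zygmund inequality then gives $\mathbb Q_p(E)\ge c$. Markov's inequality gives $\mathbb Q_{p_1}(E)\le Cf_{p_1}/f_p$. By \eqref{cs}, $f_{p_1}\ge cf_p$ for all $l$. Letting $l\to\infty$ gives \eqref{slope}.

The last statement follows from strict concavity, $\zeta\ge0$ and $\zeta(2)=2$.
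\end{proof}

\section{Duality and zero modes}\label{zero}

\subsection{The symmetric inclusion process}

Let $\Omega_k$ be the set of configurations $\eta=(\eta_j)_{j\in\Z}$ of $k$ particles. Let $\tau$ move all particles one site to the right. We write $\min\eta$ and $\max\eta$ for the extreme occupied sites, and $\eta^{i,j}$ for the result of moving one particle from $i$ to $j$. The symmetric inclusion process has generator
\begin{align*}
\caL H(\eta)=\sum_j\lambda^j\Big[&\eta_j\Big(1+\frac{\eta_{j+1}}\alpha\Big)\big(H(\eta^{j,j+1})-H(\eta)\big)\\
&+\eta_{j+1}\Big(1+\frac{\eta_j}\alpha\Big)\big(H(\eta^{j+1,j})-H(\eta)\big)\Big].
\end{align*}
Let $\pi_t(\eta,\eta')$ be its transition kernel, with killing at explosion. Put
\[
D(x,\eta)=\prod_j\frac{|x_j|^{2\eta_j}}{\alpha(\alpha+1)\cdots(\alpha+\eta_j-1)} .
\]
By \eqref{energy}, the bond $j$ acts on functions of the energies by the operator
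\[
\lambda^j\Big[\tfrac1\alpha e_je_{j+1}(\partial_j-\partial_{j+1})^2-(e_j-e_{j+1})(\partial_j-\partial_{j+1})\Big].
\]
Up to a constant factor this is the generator of the Brownian energy process with parameter $2\alpha$. The $SU(1,1)$ duality of \cite{gkrv} and \cite[Section 5.1]{cggr} states that this operator, applied to $D(\cdot,\eta)$, equals the $j$-th term of $\caL$ applied to $D(x,\cdot)$.

For $\Phi^I$, the damping at the ends of $I$ corresponds to killing the particle system when a particle leaves $I$. Letting $I\uparrow\Z$, we get for finitely supported $x$
\begin{equation}\label{dual}
\E\,D(\Phi_{0,t}x,\eta)=\sum_{\eta'}\pi_t(\eta,\eta')D(x,\eta').
\end{equation}

\begin{definition}
A zero mode of order $2k$ with exponent $z>0$ is a function $H:\Omega_k\to(0,\infty)$ such that $\caL H=0$, $H\circ\tau=\gamma^{-z}H$, and $H(\eta)\to0$ when $\min\eta=0$ and $\max\eta\to\infty$.
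\end{definition}

\begin{theorem}\label{modes}
For every $k\ge1$ there is a zero mode of order $2k$, and it is unique up to a constant factor. Its exponent is $\zeta(2k)$, and it is given by
\[
H(\eta)=\lim_{n\to\infty}\gamma^{n\zeta(2k)}\,\E\,D(X,\tau^n\eta).
\]
\end{theorem}

\begin{proof}
Let $p=2k$. By Theorem \ref{main} the limit exists and equals $A_p\nu_p(D(\cdot,\eta))$. Clearly $H\circ\tau=\kappa H$ and $H(k\delta_0)>0$. By stationarity and duality, the function $\eta\mapsto\E D(X,\eta)$ is annihilated by $\caL$ wherever $\min\eta\ge2$. Since $\caL$ commutes with $\tau$ up to the factor $\lambda$, the limit satisfies $\caL H=0$. By irreducibility $H>0$. H\"older's inequality gives $H(\eta)\le C\kappa^{\sum_jj\eta_j/k}$, which implies the decay condition.

Now let $H'$ be any zero mode, with exponent $z$. Then $H'(\eta)\le C\gamma^{-z\min\eta}$. We first show that $H'=\pi_tH'$. Let $\ell$ be the lowest site visited up to time $t$ or explosion, whichever comes first. The jump rate across bond $b$ is at most $C\lambda^b$. So, as in \eqref{slow}, $\ell$ has a superexponentially small lower tail, and $\E\gamma^{-z\ell}<\infty$.

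Stop the process when a particle leaves $[-m,m]$. For large $m$, an exit before time $t$ can only occur on the right. The value of $H'$ at such an exit tends to zero as $m\to\infty$, because $\min\eta\ge\ell$ and either $\min\eta$ or $\max\eta-\min\eta$ is large. Optional stopping and dominated convergence give $H'=\pi_tH'$. In particular
\begin{equation}\label{harm}
\gamma^{-zn}H'(\eta)=\sum_{\eta'}\pi_{t_n}(\tau^n\eta,\eta')H'(\eta').
\end{equation}

By \eqref{dual},
\[
\sum_{\eta'}\kappa^{-n}\pi_{t_n}(\tau^n\eta,\eta')D(x,\eta')=\big(T^nD(\cdot,\eta)\big)(x).
\]
The right side tends to $\nu_p(D(\cdot,\eta))h(x)$ by Proposition \ref{pf}. Pointwise convergence of polynomials of fixed degree implies convergence of their coefficients. Therefore
\[
\kappa^{-n}\pi_{t_n}(\tau^n\eta,\eta')\to\nu_p(D(\cdot,\eta))\,h_{\eta'},
\]
where the $h_{\eta'}\ge0$ are the coefficients of $h$, and $h_{k\delta_0}>0$.

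The same right side is at most $C_\eta|x|_v^{2k}$. Take $x_j=1/v_j$ on the sites occupied by $\eta'$, and $x_j=0$ elsewhere. This gives $\kappa^{-n}\pi_{t_n}(\tau^n\eta,\eta')\le C_\eta\prod_jv_j^{2\eta'_j}$. We are free to choose $R\ge\gamma^z$, and then this bound is summable against $H'$. Dividing \eqref{harm} by $\kappa^n$, we obtain
\[
\gamma^{n(\zeta(2k)-z)}H'(\eta)\to\nu_p(D(\cdot,\eta))\sum_{\eta'}h_{\eta'}H'(\eta')\in(0,\infty).
\]
Hence $z=\zeta(2k)$ and $H'$ is a multiple of $H$.
\end{proof}

\subsection{Examples}

\begin{enumerate}
\item \emph{Second order.} For $k=1$ the solutions of $\caL H=0$ are spanned by $1$ and $\lambda^{-j}$. The zero mode is $\lambda^{-j}$, in agreement with $\zeta(2)=2$.

\item \emph{Fourth order.} For $k=2$ write $H(\delta_i+\delta_{i+l})=s^if_l$. The equation $\caL H=0$ becomes $(f_1-f_0)+\lambda^{-1}(s^{-1}f_1-f_0)=0$ and, for $l\ge1$,
\begin{multline*}
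\lambda^l(f_{l+1}-f_l)+\lambda^{-1}(s^{-1}f_{l+1}-f_l)\\
+\Big(1+\frac{{\bf 1}_{\{l=1\}}}\alpha\Big)\big[\lambda^{l-1}(f_{l-1}-f_l)+(sf_{l-1}-f_l)\big]=0 .
\end{multline*}
Up to normalization this is the eigenvalue problem studied in \cite{bbw,tm}. By Theorem \ref{modes}, there is exactly one $s\in(0,1)$ for which it has a positive solution with $f_l\to0$, namely $s=\gamma^{-\zeta(4)}$. The flatness $\E|X_n|^4/(\E|X_n|^2)^2$ is then asymptotic to a positive constant times $(s\gamma^4)^n$. By Theorem \ref{concave}, $s\gamma^4>1$ for every $\gamma>1$.
\end{enumerate}

\end{document}
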